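\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\ds}{\mathbf{d}}
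\renewcommand{\d}{\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}

\title{Sarkar's basepoint moving formula over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, with integer coefficients, the automorphism of the link Floer complex obtained by carrying the basepoints once around a link component $K$. For every multibased link in a closed oriented 3-manifold and every $\Spin^c$ structure, it is homotopic to $1+\Phi_K\Psi_K$ on the full curved complex, which has one variable for each basepoint. This lifts the mod 2 theorems of Sarkar and Zemke. The mod 2 map is an involution, whereas the integral map has infinite order already for the figure-eight knot. We also obtain integral formulas for partial twists and for the action of $\pi_1(Y)$ on $CF^-(Y)$, and an obstruction to cyclic symmetries of knots.
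\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSKnots} and to Rasmussen \cite{Ras}, is an invariant of knots decorated with basepoints, and the same is true of its extension to links \cite{OSLinks}. Diffeomorphisms which preserve the decoration act on the invariant \cite{JTZ}. Each component $K$ of a link provides such a diffeomorphism: the finger move $\varsigma$, which carries the basepoints of $K$ once around $K$ in the positive direction.

Sarkar \cite{Sarkar} computed the action of $\varsigma$ on the associated graded complex of a link in $S^3$, and conjectured that his formula $\varsigma_*\simeq 1+\Phi_K\Psi_K$ holds on the full complex in any 3-manifold. Zemke proved this in \cite[Theorem B]{ZemQuasi}. Both theorems have coefficients in $\F_2$, where $\varsigma^2$ always acts trivially. Detecting higher powers of $\varsigma$ requires signs. Thus Juh\'asz and Zemke state \cite[Theorem 5.4]{JZ} under the assumption that Sarkar's formula holds over $\Z$, and Dai, Mallick and Zemke point to integer coefficients as a route to corks of infinite order \cite[Remark 1.4]{DMZ}. Following a projective result of Gartner \cite{Gartner}, Abouzaid and Manolescu \cite{AM} constructed a natural link Floer homology over $\Z$. In this paper we compute $\varsigma_*$ in their theory.

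Let $\bL=(L,\ws,\zs)$ be an oriented multibased link in a closed, connected, oriented 3-manifold $Y$, and let $\frs\in\Spin^c(Y)$. The curved complex $\mathcal{CFL}^-(Y,\bL,\frs)$ is a free module over $\cR=\Z[U_{\ws},V_{\zs}]$, with no variables identified. Denote the basepoints of a component $K$ by $w_1,z_1,\dots,w_n,z_n$, in the order given by the orientation. Then
\begin{equation}\label{eq:omega}
\d^2=\epsilon\,\omega,\qquad \omega=\sum_{K\subset L}\ \sum_{j\in\Z/n}\big(U_{w_j}V_{z_j}-V_{z_j}U_{w_{j+1}}\big),
\end{equation}
where $\epsilon=\pm1$ is a universal sign which depends on orientation conventions. Replacing every $U_w$ by $\epsilon U_w$, \emph{we assume throughout that $\epsilon=1$}. Let $\Phi_w$ and $\Psi_z$ be the derivatives of the matrix of $\d$ with respect to $U_w$ and $V_z$, and put
\[
\Phi_K=\sum_{j=1}^n\Phi_{w_j},\qquad \Psi_K=\sum_{j=1}^n\Psi_{z_j}.
\]

\begin{mainthm}\label{thm:A}
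For every $(Y,\bL,\frs)$ and every component $K$ of $L$, there is an $\cR$-linear chain homotopy
\[
\varsigma_*\simeq 1+\Phi_K\Psi_K
\]
of endomorphisms of the integral complex $\mathcal{CFL}^-(Y,\bL,\frs)$.
\end{mainthm}

The order of the factors now matters, since $\Psi_K\Phi_K\simeq-\Phi_K\Psi_K$. Without the substitution above, the formula reads $1+\epsilon\Phi_K\Psi_K$. Because the homotopy is defined over the polynomial ring, it survives identifying, inverting or specializing variables, and changing coefficients. In particular it gives the formula on $\widehat{HFL}$ and $HFL^-$, and it recovers Zemke's theorem. The chain level definition of $\varsigma_*$ is recalled in Section \ref{sec:complexes}.

We also lift \cite[Theorem D]{ZemQuasi}, in this case up to an overall sign. Let $\tau$ be the partial twist which moves each $w_j$ forward to $w_{j+1}$ and each $z_j$ forward to $z_{j+1}$.

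\begin{mainthm}\label{thm:B}
After setting $U_{w_1}=\dots=U_{w_n}$ and $V_{z_1}=\dots=V_{z_n}$, we have
\[
\pm\tau_*\simeq \Phi_{w_1}\Psi_{z_1}\Phi_{w_2}\cdots\Phi_{w_n}\Psi_{z_n}+\Psi_{z_1}\Phi_{w_2}\cdots\Psi_{z_{n-1}}\Phi_{w_n}.
\]
For $n=1$ the second product is empty and equals $1$.
\end{mainthm}

Theorem \ref{thm:A} has the following consequences.

\begin{maincor}\label{cor:C}
For all $k\in\Z$ we have $\varsigma_*^k\simeq 1+k\,\Phi_K\Psi_K$. If $K\subset S^3$ is a knot such that $\widehat{HFK}(K;\Z)$ is torsion free and $\varsigma_*\ne1$ on $\widehat{HFK}(K;\F_2)$, then $\varsigma_*$ has infinite order on $\widehat{HFK}(K;\Z)$. The figure-eight knot is an example.
\end{maincor}

\begin{maincor}\label{cor:D}
An element $\gamma\in\pi_1(Y,w)$ acts on $CF^-(Y,w,\frs;\Z)$ by $\gamma_*\simeq1+\Phi_wA_\gamma$, where $A_\gamma$ is the action of $[\gamma]\in H_1(Y)$, with the sign convention of Section \ref{subsec:cors}.
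\end{maincor}

Over $\F_2$, Corollary \ref{cor:D} is due to Zemke \cite{ZemGraph}. For odd $p$, the next statement cannot be obtained from the mod 2 formula.

\begin{maincor}\label{cor:E}
Let $q$ be a power of a prime $p$. Suppose that $\Z/q$ acts smoothly on $S^3$, preserving the orientation and a knot $K$, and that the action on $K$ is free. Then on each bigraded summand of $\widehat{HFK}(K;\Z)\otimes\F_p$, the map $\Phi_K\Psi_K$ is the $q$-th power of a nilpotent map. In particular it vanishes on every summand of dimension at most $q$.
\end{maincor}

Theorem \ref{thm:A} supplies the formula assumed in \cite[Theorem 5.4]{JZ}. The four-dimensional applications in \cite{JZ} and \cite{DMZ} also require integral cobordism maps, which are announced in \cite{AM}, and we do not claim those applications here.

Two ideas in the proof come from \cite{ZemQuasi}: moving basepoints by adding new ones, and deriving relations by differentiating $\d^2$. The analysis there, which builds on \cite{MO}, concerns quasi-stabilizations along curves that run through the whole diagram. We avoid orienting those moduli spaces. We only ever add small circles near a point, and we count the resulting holomorphic polygons, with signs, by degenerating a symmetric product to the normal bundle of a divisor. Counts of this kind were made mod 2 by neck stretching in \cite{OSLinks} and \cite{ZemGraph}. Our point of view is that of the Gysin sequences of Perutz \cite{PerGysin} and of Biran and Khanevsky \cite{BK}. We then compare the stabilizations at two neighboring basepoints by factoring each as the birth of an unknot followed by a band. Mod 2 versions of this factorization, and of the resulting relation, are part of Zemke's link Floer TQFT \cite{ZemLink}.

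\subsection{Organization}
Section \ref{sec:complexes} sets up the integral complexes and the basepoint moving maps. Section \ref{sec:PhiPsi} contains the algebra of $\Phi_w$ and $\Psi_z$. The signed count of polygons is in Section \ref{sec:polygons}. In Sections \ref{sec:invariance} and \ref{sec:relations} we construct the stabilization maps and establish their relations. The results above are proved in Section \ref{sec:moving}.

\section{The integral link Floer complexes}\label{sec:complexes}

\subsection{Attaching sets and orientations}
Let $(\Sigma,\frj)$ be a closed Riemann surface of genus $g>2$, and let $\ws$ and $\zs$ be disjoint sets of $\ell$ points. We write $X_v$ for the variable, $U_v$ or $V_v$, of a basepoint $v$. An \emph{attaching set} $\as$ consists of $d=g+\ell-1$ disjoint simple closed curves such that each component $A$ of $\Sigma\setminus\as$ contains exactly one point $w(A)\in\ws$ and one point $z(A)\in\zs$. Put $\omega_{\as}=\sum_AU_{w(A)}V_{z(A)}$. Two attaching sets are \emph{equivalent} if they differ by isotopies and handleslides away from the basepoints.

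The torus $\bT_{\as}\subset\Sym^d(\Sigma)$ is Lagrangian for a K\"ahler form which is the product form away from a small neighborhood of the diagonal \cite{PerHandle}. We use tame almost complex structures for which $\{q\}\times\Sym^{d-1}(\Sigma)$ is holomorphic for each basepoint $q$ and for one point $q$ in each region of the diagram. We orient each torus and give it a Lie group (that is, translation invariant) Spin structure, as in \cite{AM}. Each intersection point then has a parity and an orientation line, and each rigid holomorphic polygon has a sign \cite[Sections 11 and 12]{Seidel}. These signs are constant in continuous families of regular solutions. Here a \emph{rigid polygon} is an index one strip modulo translation, or an index zero triangle.

Counting rigid polygons with their signs and with the weights $\prod_vX_v^{n_v}$ defines an odd endomorphism $\d$ of the free $\cR$-module $CF(\as,\bs)$, and a product
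\[
CF(\as_0,\as_1)\otimes CF(\as_1,\as_2)\to CF(\as_0,\as_2),\qquad a\otimes b\mapsto a\cdot b.
\]
We follow the Koszul sign rule. Thus chain maps may be odd, and right multiplication by $b$ means $a\mapsto(-1)^{|a||b|}a\cdot b$. The product is a chain map and is associative up to homotopy. We write
\[
F\doteq G\qquad\text{if}\qquad F\simeq G\ \text{ or }\ F\simeq-G.
\]

Each attaching set below belongs to one of the two handlebodies of a Heegaard splitting of $Y$. For two sets on opposite sides we use the $\Spin^c$ structure $\frs$. For two sets on the same side we use the torsion $\Spin^c$ structure on $\#^g(S^1\times S^2)$. These determine the $\Spin^c$ structures for triples and quadruples, and we omit them from the notation. All diagrams are taken to be strongly admissible, which is achieved by winding \cite{OSDisks}.

We recall the form taken by invariance under isotopies and handleslides; see \cite{OSDisks,OSLinks}, and \cite{AM} for the signs. Suppose that $\as'$ and $\as$ are equivalent. Then $CF(\as',\as)$ is a relatively bigraded chain complex, in which $\d$, $U_w$ and $V_z$ have bidegrees $(-1,-1)$, $(-2,0)$ and $(0,-2)$. Call the pair \emph{standard} if it is the usual diagram, with $2^d$ intersection points, for a small isotopy or a single handleslide. For a standard pair, $\d$ vanishes modulo the variables $U_w$, and the intersection points lie in bidegrees $(-k,-k)$ with $k\ge0$, exactly one of them having $k=0$. For any equivalent pair, the homology in the top bidegree is infinite cyclic. We call a generator $\Theta$ of this group a \emph{top generator}. A product of top generators is a top generator. Multiplication by a top generator is a homotopy equivalence, and the continuation map of an isotopy is homotopic to such a multiplication.

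Composites of these equivalences and of continuation maps for the almost complex structure are called \emph{transition maps}. The transition map between two diagrams on $\Sigma$ is unique up to $\doteq$. By associativity, transition maps commute with products up to $\doteq$.

Finally, $\d^2=\pm(\omega_{\as}-\omega_{\bs})$ with a universal sign, which is \eqref{eq:omega}. For $\ell=1$ both sides vanish. For $\ell>1$ the usual argument gives this formula with each component $A$ weighted by a signed count $c(A)$ of boundary degenerations. For a standard pair $\d^2$ has no term linear in the $U_w$, so $c(A)$ is unchanged by isotopies and handleslides. These moves can turn any given $A$ into a disk, so $c(A)$ is always the sign of the unit disk in $\C$.

\subsection{Moving basepoints}\label{subsec:transport}
Fix a component $K$ of $L$. We call a Heegaard splitting $Y=H_\alpha\cup_\Sigma H_\beta$ of genus $g>2$ \emph{adapted} if:
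\begin{enumerate}
\item $K\subset\Sigma$, and $L\setminus K$ is in bridge position and meets $\Sigma$ in its basepoints;
\item each handlebody has a compressing disk which misses $L\setminus K$ and meets $K$ once.
\end{enumerate}
Such splittings exist. Put $L\setminus K$ in bridge position, project $K$ to the Heegaard surface, and stabilize at each crossing. Then stabilize twice more along $K$ to obtain (2). Condition (2) is used only in Section \ref{subsec:sign}. We choose $\frj$ so that $K$ is the core of a flat annulus.

A \emph{configuration} is a nonempty finite set of basepoints on $K$ whose types alternate. Pushing the complementary arcs of $K$ slightly into $H_\alpha$ and $H_\beta$, alternately, makes $\Sigma$ a Heegaard surface for the corresponding multibased link. We speak accordingly of \emph{$\alpha$-arcs} and \emph{$\beta$-arcs}. Each configuration thus determines an equivalence class of attaching sets on each side, and hence a complex $\mathcal{CFL}^-=CF(\as,\bs)$.

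A diagram for one configuration is a diagram for all nearby ones, with the same complex. Given a path of configurations, subdivide it, choose a diagram for each piece, and compose the transition maps at the division points. We call the result the \emph{transport} along the path. Up to $\doteq$ it depends only on the homotopy class of the path. Each short piece is realized by a small diffeomorphism supported away from the curves. Hence transport is the map induced by the corresponding ambient diffeomorphism, as in \cite{JTZ,AM}. In particular $\varsigma_*$ and $\tau_*$ are transport maps.

We prove Theorem \ref{thm:A} on every adapted splitting. By Lemma \ref{lem:D}(3) below, the map $1+\Phi_K\Psi_K$ commutes up to homotopy with every homotopy equivalence over $\cR$. So the formula passes to every Heegaard diagram, whichever sequence of Heegaard moves is used to reach it.

\subsection{The overall sign}\label{subsec:norm}
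The preceding discussion defines $\varsigma_*$ up to sign. We fix the sign by normalizing the maps for isotopies and handleslides as in \cite{AM}. This normalization enters the proof of Theorem \ref{thm:A} only in Section \ref{subsec:sign}, through two properties.
\begin{enumerate}[(N1)]
\item It makes $\widehat{HFL}$ a natural invariant of multibased links \cite[Theorem 1.3]{AM}.
\item It is made one handlebody at a time. That is, $\varsigma_*(a)=\Theta_{\as}\cdot\varsigma(a)\cdot\Theta_{\bs}$, where the top generator $\Theta_{\as}\in CF(\as,\varsigma\as)$ is determined by $(\Sigma,K,\as,\ws,\zs)$, naturally under diffeomorphisms, and similarly for $\Theta_{\bs}$. Here $\varsigma\as$ carries the Spin structure pushed forward from $\as$.
\end{enumerate}
For (N2), recall that in \cite{AM} the Lie group structures on all the tori of one handlebody come from a Pin structure on a single vector space, and that the two sides interact only through a coupled Spin structure built from homological data. The finger move acts on the homology of the punctured surface by a transvection, which is the identity if $L$ is a knot. The linear path from this transvection to the identity lifts it to the two Pin structures separately. Our proof applies to any normalization satisfying (N1) and (N2).

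\section{The maps \texorpdfstring{$\Phi_w$ and $\Psi_z$}{Phi and Psi} over the integers}\label{sec:PhiPsi}

For a basepoint $v$, let $D_v$ be the derivative of the matrix of $\d$ with respect to $X_v$. Thus $D_w=\Phi_w$ and $D_z=\Psi_z$. Derivatives are always taken before any variables are identified. The \emph{$K$-colored} complex is obtained by setting $U_w=U$ and $V_z=V$ for all basepoints $w$ and $z$ on the curve $K$.

\begin{lem}\label{lem:D}
The following relations hold.
\begin{enumerate}
\item $\d D_v+D_v\d=\d\omega/\d X_v$. Hence $\Phi_K$ and $\Psi_K$ are chain maps, and each $D_v$ with $v\in K$ is a chain map on the $K$-colored complex.
\item $\Phi_K^2\simeq\Psi_K^2\simeq\Phi_K\Psi_K+\Psi_K\Phi_K\simeq0$. On the $K$-colored complex, for $v,v'\in K$,
\[
D_vD_{v'}+D_{v'}D_v\simeq\frac{\d^2\omega}{\d X_v\,\d X_{v'}}.
\]
\item If $F$ is a homogeneous chain map over $\cR$, then $D_vF\simeq(-1)^{|F|}FD_v$.
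\item The map $a\otimes b\mapsto D_v(a\cdot b)-D_va\cdot b-(-1)^{|a|}a\cdot D_vb$ is null-homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiate $\d\circ\d=\omega$ once for (1), and twice for the anticommutators in (2). For the squares, replace $U_w$ by $U_w+t$ for all $w\in K$. This leaves $\omega$ unchanged, and changes $\d$ to $\d+t\Phi_K+t^2H+\cdots$, where $H$ has integer coefficients. The coefficient of $t^2$ in the square gives $\Phi_K^2+\d H+H\d=0$. The same argument applies to $\Psi_K$. For (3) and (4), differentiate the equations which say that $F$ and the product are chain maps.
\end{proof}

The next lemma, a simple form of Kn\"orrer periodicity, shows that coloring loses no information about homotopy classes of maps.

\begin{lem}\label{lem:faithful}
If a chain endomorphism of $C=\mathcal{CFL}^-(Y,\bL,\frs)$ becomes null-homotopic on the $K$-colored complex, then it is null-homotopic over $\cR$.
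\end{lem}

\begin{proof}
Since $\d^2$ is a scalar, $E=\End_{\cR}(C)$ is a chain complex of free $\cR$-modules. Coloring is reduction modulo the regular sequence formed by the elements $U_{w_j}-U_{w_{j+1}}$ and $V_{z_{j+1}}-V_{z_j}$, for $1\le j<n$. Each of these is a partial derivative of $\omega$. By Lemma \ref{lem:D}(1) it therefore acts null-homotopically on $E/IE$, for every ideal $I$.

Let $x$ be a member of the sequence, and let $E'$ be the quotient of $E$ by the preceding members. The long exact sequence of $0\to E'\xrightarrow{x}E'\to E'/xE'\to0$ shows that $H_*(E')\to H_*(E'/xE')$ is injective. The lemma follows by composing these injections.
\end{proof}

\section{Holomorphic polygons on stabilized diagrams}\label{sec:polygons}

\subsection{Adding small circles}
Let $m\in\{1,2\}$, and let $\as_0,\dots,\as_m$ be attaching sets in general position. Let $N\subset\Sigma$ be a closed coordinate disk which misses the curves, and let $p$ be an interior point of $N$.

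Let $\gamma_0,\dots,\gamma_m\subset\C$ be distinct round circles which enclose $0$ and pass through two common points $\theta^+$ and $\theta^-$. Any two of them cut the sphere into an inner region, an outer region, and two \emph{crescents}. We require that for all $i<j$ the crescents of $(\gamma_i,\gamma_j)$ are bigons from $\theta^+$ to $\theta^-$. For small $r>0$, the \emph{stabilized diagram} is obtained by adding the circle $p+r\gamma_j\subset N$ to $\as_j$, for each $j$. The triple points of the circles are harmless, because the stabilized tori have no triple points. Basepoints will be added in Section \ref{sec:invariance}.

Orient the circles counterclockwise, and give the stabilized tori the product Lie group Spin structures. The point $\theta^+$ is the unit of the Floer homology $H_*(S^1)$ of two of the circles in $\C^*$. It is even and canonically oriented, and the constant triangle at $\theta^+$ is regular of index zero and has positive sign. So $\xs\times\theta^+$ inherits the parity and the orientation line of $\xs$.

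Let $\phi^+$ be a class of $(m+1)$-gons on the stabilized diagram, all of whose inputs have the form $\xs\times\theta^+$. Its domain outside the circles determines a class $\phi$ on the original diagram. Let $n_0$ be the multiplicity of $\phi^+$ at $p$. Put $e=0$ if the output contains $\theta^+$, and $e=1$ if it contains $\theta^-$. Then
\begin{equation}\label{eq:index}
\mu(\phi^+)=\mu(\phi)+2n_0+e.
\end{equation}
Indeed, adding $[\Sigma]$ increases both sides by $2\ell+2$, so we may assume $n_p(\phi)=0$. Then $\phi^+$ is the product of $\phi$ with a class in $\C$. The latter is the sum of the constant class, $e$ crescents, and an integer combination of the disks bounded by the circles, and \eqref{eq:index} follows. In the same way one sees that if $e=0$, then the multiplicities $c,c'$ of $\phi^+$ in the two crescents of a consecutive pair of circles satisfy
\begin{equation}\label{eq:crescents}
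c+c'=n_p(\phi)+n_0.
\end{equation}
By admissibility, only finitely many nonnegative classes $\phi^+$ have $\mu(\phi^+)\le1$.

Write $M=\Sym^d(\Sigma)$ and $M^+=\Sym^{d+1}(\Sigma)$. Let $\cU\subset M$ be a small compact neighborhood of the tori, which misses the diagonal and all $d$-tuples meeting $N$. Then $\cU\times N$ embeds in $M^+$. Fix a regular domain-dependent almost complex structure $J$ on $M$ which equals $\Sym^d(\frj)$ outside $\cU$. A \emph{lift} of $J$ is a structure on $M^+$ which equals $\Sym^{d+1}(\frj)$ outside $\cU\times N$, and equals $J_\zeta\times\frj$ at $(\ys,\zeta)\in\cU\times N$. Here the $J_\zeta$ are tame structures, standard outside $\cU$, with $J_\zeta=J$ for $\zeta$ near $p$ and $J_\zeta=\Sym^d(\frj)$ for $\zeta$ near $\d N$. The space of lifts is connected. For a lift, all the divisors $\{q\}\times M$ with $q\in N$ are holomorphic.

\subsection{A model count}
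Identify the $(m+1)$-gon with the upper half plane $\bH$, with its output at $\infty$ and its inputs at points $t_1,\dots,t_m\in\R$. Let $\theta^+\ne\theta^-$ lie on the unit circle. Choose a M\"obius map $\xi$ which sends $\theta^+$ to $0$, sends $\theta^-$ to $\infty$, and sends the exterior of the unit disk onto $\bH$. Give the sides of the polygon small angles $\eta_j$, strictly decreasing from left to right, and put
\[
\gamma_j=\xi^{-1}(e^{i\eta_j}\R\cup\{\infty\}).
\]
Let $\pi\delta_k>0$ be the drop in angle at $t_k$. The function
\[
\xi_0(t)=e^{i\eta_{\min}}\prod_k(t-t_k)^{\delta_k}
\]
has argument $\eta_j$ on the $j$-th side. When $m=1$, the maps $\xi^{-1}(\pm\xi_0)$ parametrize the two crescents and run from $\theta^+$ to $\theta^-$. So these circles satisfy our requirements.

\begin{lem}\label{lem:model}
Fix $\theta^+$ and a finite effective divisor $\ds$ on $\bH$. For all but finitely many $\theta^-$, and for all sufficiently small angles, there is exactly one meromorphic function $f$ on $\bH$, continuous on the closed polygon, such that:
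\begin{enumerate}
\item $f$ has no zeros, and its divisor of poles is $\ds$;
\item $f$ maps the $j$-th side into $\gamma_j$, and $f(\infty)=\theta^+$.
\end{enumerate}
This function also sends every input $t_k$ to $\theta^+$.
\end{lem}

\begin{proof}
Let $f$ be a nonconstant function without zeros which maps the sides into the circles, and put $F=\xi\circ f$. Since $f$ omits $0$, it omits the whole region inside all the circles. As $F$ is an open map, it has a branch of the argument on $\bH$ with values in $(\eta_{\min},\eta_{\max}+\pi)$. On the $j$-th side this argument equals $\eta_j$ or $\eta_j+\pi$, away from a discrete set. Thus $R=F/\xi_0$ is real on the sides, and $\arg R$ is a bounded harmonic function with boundary values $0$ and $\pi$.

By reflection $R$ is meromorphic away from the vertices. At a vertex $F$ tends to $0$ or $\infty$, so one of $R^{\pm1}$ grows at most like a small power of the inverse distance, and has a removable singularity. Therefore $R$ is either a nonzero real constant or a real rational function mapping $\bH$ to $\bH$. Conversely, every such $R$ gives a function $f=\xi^{-1}(\xi_0R)$ without zeros which maps the sides into the circles.

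We have $f(\infty)=\theta^+$ exactly when $R(\infty)=0$, and $f(t_k)=\theta^+$ exactly when $R(t_k)\ne\infty$. The zeros of $R$ are simple and lie on $\R\cup\{\infty\}$. A point of the outer region close to $\theta^+$ has one preimage under $f$ near each of these zeros, and no other preimage. So $f$ has $\deg R$ poles. If $\ds=0$, it follows that the constant $\theta^+$ is the only solution.

Suppose $\deg\ds=k_0>0$, and put $b=1/(\xi^{-1}\circ R)$. The functions $R$ of degree $k_0$ with $R(\infty)=0$ correspond to the Blaschke products
\[
b=\frac{P}{\theta^+\,\overline{P}},
\]
where $P$ is a monic polynomial of degree $k_0$ with its roots in $\bH$, and $\overline P$ has the conjugate coefficients. Condition (1) says that $b-b_\eta$ vanishes on $\ds$, where $b_\eta=1/\xi^{-1}\big(\xi(\infty)/\xi_0\big)$. As the angles tend to zero, $b_\eta\to0$ locally uniformly on $\bH$.

When $b_\eta=0$, the only solution is the polynomial $P_{\ds}$ with divisor $\ds$. It is nondegenerate, because the linearized equation $\dot P\mapsto\dot P/(\theta^+\overline{P}_{\ds})\bmod P_{\ds}$ is an isomorphism on polynomials of degree less than $k_0$. Moreover, along any sequence of angles tending to zero, solutions $b$ subconverge to a Blaschke product of degree at most $k_0$ which vanishes on $\ds$. Hence $P\to P_{\ds}$. The implicit function theorem now gives exactly one solution for small angles.

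Finally, $R(t_k)\ne\infty$ means $b(t_k)\ne1/\theta^-$. This holds for small angles unless $\theta^-$ is one of the points $\theta^+\overline{P}_{\ds}(t_k)/P_{\ds}(t_k)$.
\end{proof}

\subsection{Shrinking the circles}
For a rigid polygon $u$ in $M$, let $\ds(u)$ be the pullback under $u$ of the divisor $\{p\}\times\Sym^{d-1}(\Sigma)$. We call the circles \emph{good} if they are as in Lemma \ref{lem:model} for each of the finitely many divisors $\ds(u)$. For a triple, we ask this both for the triangles and for the strips of each of the three pairs. Below, broken curves are allowed to have disk and sphere bubbles.

\begin{prop}\label{prop:count}
Fix the original diagram and $J$.
\begin{enumerate}
\item Let $m=1$, and let $p$, the circles and the lift vary in a compact family. For all sufficiently small $r$, no nonconstant class with input $\xs\times\theta^+$ and $\mu\le0$ has a broken holomorphic representative.
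\item Fix $p$, a lift, and good circles. For all sufficiently small $r$, every broken holomorphic polygon of index $2-m$ whose inputs all contain $\theta^+$ is unbroken and regular. These polygons are exactly the following.
\begin{enumerate}[(a)]
\item One polygon $u^+$ for each rigid polygon $u$ of the original diagram. Its class lies over the class of $u$, it has $n_0=e=0$, and it has the same sign as $u$.
\item If $m=1$, the two crescents from each $\xs\times\theta^+$ to $\xs\times\theta^-$. They have opposite signs.
\end{enumerate}
\end{enumerate}
\end{prop}

For fixed $r$ these conclusions persist under small perturbations of the lift. We make such a perturbation to achieve transversality for the remaining classes.

\begin{proof}
\emph{Step 1: the degeneration.} Let $M_p=\{p\}\times M\subset M^+$. Let $\cZ$ be the blow-up of $M^+\times\C$ along $M_p\times\{0\}$, and let $r$ be the coordinate on $\C$. The fiber of $\cZ$ over $r\ne0$ is $M^+$. The fiber over $0$ is the union of the exceptional divisor $E$ and the proper transform $M^+_0$ of $M^+\times\{0\}$. The complement $E\setminus M_0^+$ is the normal bundle $\nu\to M$ of $M_p$, and $r$ is a submersion along $\nu$.

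A lift is a product near $\cU\times\{p\}$ and is integrable near the rest of $M_p$. So it induces an almost complex structure on $\cZ$. The hypersurfaces $E$ and $M_0^+$, the proper transform of $M_p\times\C$, and the projection $E\to(M,J)$ are all holomorphic.

The map $(\ys,\zeta,r)\mapsto(\ys\cup\{p+r\zeta\},r)$ extends over $r=0$ by $(\ys,\zeta)\mapsto\zeta\sigma(\ys)$, for a section $\sigma$ of $\nu$. If $y_1,\dots,y_k$ are the points of $\ys$ near $p$, then the local equation of $M_p$ pulls back to $r\zeta\prod(y_i-p)$. Hence $\sigma$ vanishes, to first order, exactly along $\{p\}\times\Sym^{d-1}(\Sigma)$. Away from this divisor $(\ys,\zeta,r)$ is a chart on $\cZ$ near $\nu$. In this chart the stabilized tori are $\bT_{\as_j}\times\gamma_j\times\{r\}$, so they extend smoothly to $r=0$.

Let $s$ be a section of $\mathcal O(M_p)$ which cuts out $M_p$. Choose a Hermitian metric such that on $\cU\times N$ the norm $|s|$ depends only on the second coordinate. The function $|s|^2+|r|^2$ defines a metric on $\mathcal O(-E)$. Adding a small multiple of its curvature to the K\"ahler form of $M^+\times\C$ gives a K\"ahler form on the part of $\cZ$ where $|r|\le1$. Over $\cU\times N\times\C$ this form is a product. It therefore tames the almost complex structure, and the tori are Lagrangian in each fiber. Consequently the energy of the curves in a fixed class $\phi^+$ stays bounded as $r\to0$.

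\emph{Step 2: limits.} Suppose that $\phi^+$ has broken representatives for a sequence $r\to0$. By Gromov compactness in $\cZ$, a subsequence converges to a broken curve in $E\cup M_0^+$. In the situation of (1), we first pass to a subsequence along which the other data converge.

A nonconstant component in $M_0^+$ is a sphere, since $M_0^+$ misses the boundary conditions. Its domain is a positive multiple of $[\Sigma]$. The other components lie in $E$, and project to $J$-holomorphic polygons, disks and spheres in $M$. Intersecting with the divisors of points outside $N$ shows that $\phi$ is the sum of these projections and these multiples of $[\Sigma]$. In this sum a nonconstant strip has index at least $1$, a triangle has index at least $0$, and a nonconstant disk or a copy of $[\Sigma]$ has index at least $2$. Thus $\mu(\phi)\ge0$, and if $m=1$ then equality holds only when $\phi$ is constant.

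If $m=1$ and $\mu(\phi^+)\le0$, then \eqref{eq:index} forces $\phi$ to be constant and $n_0=e=0$. By \eqref{eq:crescents} and positivity, $\phi^+$ is constant. This proves (1).

Now let $\mu(\phi^+)=2-m$. By \eqref{eq:index} we have $n_0=0$. If $e=1$, then $m=1$ and $\phi$ is constant. The curve is then the product of a constant strip and a crescent, and is regular. The two crescents have opposite signs, since they compute the Morse differential of a circle. This gives (b).

If $e=0$, then $\mu(\phi)=2-m$. So the limit has no nonconstant component in $M_0^+$, and its projection to $M$ is a single rigid polygon $u$. Its intersection number with $M_0^+$ is zero, because the approximating curves lie in other fibers. Its intersection number with the proper transform of $M_p\times\C$, which meets $\nu$ in the zero section, is $n_0=0$. No nonconstant component lies in the zero section, since it would be a sphere in $M$. By positivity of intersections, the limit lies in the complement of the zero section in $\nu$.

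The component over $u$ is therefore $f\cdot(\sigma\circ u)$, where $f$ is meromorphic, has no zeros, and has divisor of poles $\ds(u)$. Any other nonconstant component lies in a fiber $\C^*$, and hence is a crescent from $\theta^+$ to $\theta^-$. The total output contains $\theta^+$, so there is no crescent at the output end. Thus $f$ is the function given by Lemma \ref{lem:model}. It sends the inputs to $\theta^+$, so there is no crescent at an input either. The limit is the unbroken curve $\tilde u=f\cdot(\sigma\circ u)$, which is determined by $u$.

\emph{Step 3: regularity and signs.} Along $\tilde u$ the Euler vector field of $\nu$ gives an exact sequence
\[
0\to\underline{\C}\to\tilde u^*T\nu\to u^*TM\to0.
\]
It is compatible with the linearized operators, the boundary conditions and the Spin structures. On $\underline\C$ the operator is $\bar\d$. Its boundary condition on the $j$-th side is spanned by $T/f$, where $T$ is the counterclockwise unit tangent to $\gamma_j$ at $f$. This vector is also the framing which defines the Lie group Spin structure. Since $\gamma_j$ encloses $0$, the vector $T/f$ has positive imaginary part.

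We may therefore deform $T/f$ linearly to the corresponding vector for the constant map $\theta^+$. The deformation is fixed at the vertices, because $f=\theta^+$ there. Throughout it we have a Cauchy--Riemann operator of index zero on a line bundle over a polygon, and such an operator is invertible (see \cite[Section 11]{Seidel}). It follows that $\tilde u$ is regular. It also follows that its sign is that of the product of $u$ with the constant map $\theta^+$, which is the sign of $u$.

Since $r$ is a submersion along $\tilde u$, the implicit function theorem continues $\tilde u$ to a unique nearby solution $u^+$ for each small $r$. This solution is regular and has the same sign. By Step 2 there are no other solutions for small $r$. This gives (a).
\end{proof}

\section{Invariance of the stabilization maps}\label{sec:invariance}

Fix an adapted splitting. From here through the proof of Theorem \ref{thm:B}, all complexes are $K$-colored. We take $p\in K$, with $N$ in the flat annulus and $K\cap N$ on the real axis. We use good circles and small $r$. There are two ways to add basepoints to the stabilized diagram of a pair of attaching sets, and both preserve admissibility.

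\emph{Birth.} Put two new basepoints, one of each type, on $K$ in the inner region. Any old basepoint in $N$ is kept in the outer region. This adds a split unknot to the link. Define
\[
B(\xs)=\xs\times\theta^+.
\]

\emph{Stabilization at a basepoint $v$.} Take $p=v$. Choose $\theta^+=\pm i$, and $\theta^-$ close to $-\theta^+$. Then $K$ passes through a crescent, the inner region, and the other crescent. Replace $v$ by basepoints $v_-,v_0,v_+$ in these three regions, where $v_\pm$ have the type of $v$. One of $[v_-,v_0]$ and $[v_0,v_+]$ is an $\alpha$-arc, and the other is a $\beta$-arc. Choose the sign of $\theta^+$ so that $\gamma_0$ encloses the $\alpha$-arc and $\gamma_1$ encloses the $\beta$-arc. A diagram $(\as,\bs)$ for the old configuration becomes a diagram for the new one. Define
\[
Q(\xs)=\xs\times\theta^+.
\]

By Proposition \ref{prop:count}(2) and \eqref{eq:crescents}, both maps are chain maps: $u^+$ has the weight and the sign of $u$, and the crescents cancel. Applied to triples, the same proposition gives
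\begin{equation}\label{eq:mult}
B(a\cdot b)=Ba\cdot Bb,\qquad Q(a\cdot b)=Qa\cdot Bb,\qquad Q(a\cdot b)=Ba\cdot Qb.
\end{equation}
For the second identity we put $v_\pm$ in the crescents of $(\gamma_0,\gamma_1)$, and for the third we put them in the crescents of $(\gamma_1,\gamma_2)$. In either case the other consecutive pair of circles has two of the three basepoints in its inner region. The remaining basepoint lies in its outer region and plays the role of $v$.

\begin{prop}\label{prop:inv}
Up to $\doteq$, the maps $B$ and $Q$ are independent of the choices made, and commute with transition maps. They also commute with transport along any path during which the two new basepoints, or the three basepoints $v_-,v_0,v_+$, travel together.
\end{prop}

\begin{proof}
First fix the original diagram and $J$. Two choices of $p\in K\cap N$, circles and lift are joined by a path, along which we carry the basepoints in their regions. The circles need not be good along the path. For small $r$, Proposition \ref{prop:count}(1) holds along the whole path, and it continues to hold when $r$ is decreased. Subdivide the path finely, and perturb to regular data at the division points. By Gromov compactness, for a sufficiently fine subdivision, an index zero continuation strip for one step can only lie in a class which has a broken representative somewhere along the path. If its input is $\xs\times\theta^+$, this class is constant, and it contributes $+1$. So the continuation map fixes $\xs\times\theta^+$. This proves independence of $p$, the circles, the lift, $r$ and the perturbation.

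Next, $B$ sends top generators to top generators. For a standard pair this holds because $\Theta\times\theta^+$ is the only intersection point in the top bidegree. Up to sign, any top generator is a product of top generators of standard pairs whose curves miss $p$. So the general case follows from the first identity in \eqref{eq:mult}.

Now \eqref{eq:mult}, with one factor a top generator, says that $B$ and $Q$ commute with the transition maps which change one attaching set. The almost complex structures at the ends of the triangle may be chosen freely, so this also covers changes of $J$. Finally, transport is a composite of transition maps and of small motions of the basepoints in a fixed original diagram. Such motions were treated in the first paragraph.
\end{proof}

\section{Relations between stabilization and the maps \texorpdfstring{$D_v$}{D}}\label{sec:relations}

\begin{lem}\label{lem:QD}
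Let $Q\colon C\to C^+$ be the stabilization at $v$, computed in a stabilized diagram. Then
\[
D_{v_0}Q=0,\qquad (D_{v_-}+D_{v_+})Q=QD_v,\qquad D_{v'}Q=QD_{v'}
\]
for every old basepoint $v'\ne v$. For either choice of sign, $(Q,D_{v_\pm}Q)\colon C\oplus C[1]\to C^+$ is an isomorphism. Also $D_{v'}B=0$ if $v'$ is one of the two basepoints created by a birth $B$.
\end{lem}

\begin{proof}
Before coloring, Proposition \ref{prop:count}(2) gives
\begin{equation}\label{eq:uncolored}
\d(\xs\times\theta^+)=(\tilde\d\xs)\times\theta^+\pm(X_{v_-}-X_{v_+})\,\xs\times\theta^-.
\end{equation}
Here $\tilde\d$ does not involve $X_{v_0}$, and it becomes $\d$ when we set $X_{v_-}=X_{v_+}=X_v$. Differentiating \eqref{eq:uncolored} gives the three identities. It also shows that $(Q,D_{v_\pm}Q)$ is triangular, with diagonal entries $\pm1$. For a birth, $\d(\xs\times\theta^+)$ involves neither of the new variables.
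\end{proof}

The following relation compares the stabilizations at the two ends of an arc. Let $x$ and $y$ be consecutive basepoints of a configuration with complex $C$. Insert two basepoints in the arc from $x$ to $y$, so that the order is $x,y',x',y$, and let $C^+$ be the new complex. Let $Q_x\colon C\to C^+$ be the stabilization at $x$, followed by transport of the three resulting basepoints along the arc to $x,y',x'$. Define $Q_y\colon C\to C^+$ in the same way, using $y',x',y$.

\begin{prop}\label{prop:key}
We have $Q_x\doteq D_{y'}Q_y$.
\end{prop}

\begin{proof}
Suppose that $[x,y]$ is an $\alpha$-arc. The other case is the same, with right multiplication in place of left multiplication. Let $\as^+$ and $\bs^+$ be attaching sets for the new configuration. Since $[y',x']$ is a $\beta$-arc, the class of $\bs^+$ is obtained from that of $\bs$ by adding a circle around $[y',x']$. Let $\as^\circ$ be obtained from $\as$ in the same way. We carry all three classes along when the four basepoints move.

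There is a birth map $B\colon C\to CF(\as^\circ,\bs^+)$. By Proposition \ref{prop:inv}, up to $\doteq$ it does not matter whether the birth is performed next to $x$ or next to $y$.

Let $\as'$ be a small Hamiltonian translate of $\as$, with top generator $\Theta\in CF(\as',\as)$. Stabilizing this pair at $x$ or at $y$ gives a diagram for $(\as^+,\as^\circ)$. We obtain classes
\[
\kappa_x=Q_x\Theta,\qquad\kappa_y=Q_y\Theta\qquad\text{in }H=H_*\big(CF(\as^+,\as^\circ)\big).
\]
Note that the curvature of this complex is $\pm(X_x-X_{x'})(X_y-X_{y'})$, which vanishes together with its first derivatives after coloring. Multiplication by $\Theta$ is a transition map. So the second identity in \eqref{eq:mult} gives
\begin{equation}\label{eq:factor}
Q_x\doteq\kappa_x\cdot B(-),\qquad Q_y\doteq\kappa_y\cdot B(-).
\end{equation}

We claim that
\begin{equation}\label{eq:kappa}
\kappa_x=\pm D_{y'}\kappa_y.
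\end{equation}
The pair $(\as^+,\as^\circ)$ represents an unlink in $\#^g(S^1\times S^2)$, so $H$ is relatively bigraded. The map $D_{y'}$ has bidegree $\lambda=\pm(1,-1)$, and $D_{x'}$ has bidegree $-\lambda$. In the diagram stabilized at $y$, the points containing $\theta^+$ have bidegrees $(-k,-k)$, and those containing $\theta^-$ have bidegrees $\lambda+(-k,-k)$, with $k\ge0$. Exactly one point of each kind has $k=0$. By \eqref{eq:uncolored} these two points are the cycles $\kappa_y$ and $\pm D_{y'}\kappa_y$.

Hence the support of $H$ has exactly two maximal bidegrees, for the componentwise order. The two groups are infinite cyclic, and are generated by $\kappa_y$ and $D_{y'}\kappa_y$. The diagram stabilized at $x$ shows that the same two groups are generated by $\kappa_x$ and $D_{x'}\kappa_x$. Since $D_{x'}$ and $D_{y'}$ have opposite bidegrees, $\kappa_x$ and $D_{y'}\kappa_y$ generate the same group. This proves \eqref{eq:kappa}.

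Finally $D_{y'}B\simeq0$ by Lemma \ref{lem:QD}. So \eqref{eq:factor}, \eqref{eq:kappa} and Lemma \ref{lem:D}(4) give
\[
D_{y'}Q_y\doteq(D_{y'}\kappa_y)\cdot B(-)\doteq\kappa_x\cdot B(-)\doteq Q_x.\qedhere
\]
\end{proof}

\section{Basepoint moving maps}\label{sec:moving}

\subsection{The partial twist}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Insert two basepoints between $w_1$ and $z_1$, and let $C^+$ be the resulting complex. Label its basepoints on $K$ in order by $x_i$, for $i\in\Z/(2n+2)$, so that
\[
x_{-1}=w_1,\quad x_2=z_1,\quad x_3=w_2,\quad\dots,\quad x_{2n}=z_n.
\]
The $\ws$-basepoints have odd indices. Write $D_i=D_{x_i}$ on $C^+$. By \eqref{eq:omega} and Lemma \ref{lem:D}(2),
\begin{equation}\label{eq:clifford}
D_iD_{i+1}+D_{i+1}D_i\simeq(-1)^{i+1},
\end{equation}
while the maps of nonadjacent basepoints anticommute up to homotopy.

Let $C_i$ be the complex of the configuration with $x_i$ and $x_{i+1}$ deleted, so that $C_0$ is the original complex. Let $Q_i\colon C_i\to C^+$ be the stabilization which replaces $x_{i-1}$ by $x_{i-1},x_i,x_{i+1}$. Let $Q_i'\colon C_i\to C^+$ be the one which replaces $x_{i+2}$ by $x_i,x_{i+1},x_{i+2}$. Let $P_i\colon C_{i+1}\to C_i$ be the transport which moves $x_i$ forward to $x_{i+2}$.

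Proposition \ref{prop:inv} gives $Q_i'P_i\doteq Q_{i+1}$, and Proposition \ref{prop:key} gives $Q_i\doteq D_iQ_i'$. Hence
\[
Q_iP_i\doteq D_iQ_{i+1}.
\]
The composite $P_0P_1\cdots P_{2n+1}$ moves each basepoint of $C_0$ on $K$ forward to the next one of the same type, so it is $\pm\tau_*$. Therefore
\begin{equation}\label{eq:loop}
Q_0\tau_*\doteq D_0D_1\cdots D_{2n+1}Q_0.
\end{equation}

We evaluate the right side in the stabilized diagram which defines $Q_0$. Put $G=D_2\cdots D_{2n}$. It has an odd number of factors, so it anticommutes with $D_0$ up to homotopy. Move $D_0$ to the right, using \eqref{eq:clifford} and $D_0Q_0=0$:
\[
D_0D_1GD_{2n+1}Q_0\simeq-GD_{2n+1}Q_0+D_1GD_0D_{2n+1}Q_0\simeq-GD_{2n+1}Q_0+D_1GQ_0.
\]
Again by \eqref{eq:clifford}, we have $-GD_{2n+1}\simeq D_{2n+1}G+D_2\cdots D_{2n-1}$. So the right side of \eqref{eq:loop} is homotopic to
\[
\big((D_{-1}+D_1)D_2\cdots D_{2n}+D_2\cdots D_{2n-1}\big)Q_0.
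\]
By Lemma \ref{lem:QD} this equals
\[
Q_0\big(\Phi_{w_1}\Psi_{z_1}\cdots\Phi_{w_n}\Psi_{z_n}+\Psi_{z_1}\Phi_{w_2}\cdots\Psi_{z_{n-1}}\Phi_{w_n}\big).
\]
The same lemma shows that $Q_0$ is the inclusion of a direct summand, so we may cancel it.
\end{proof}

\subsection{The full twist}

\begin{prop}\label{prop:uptosign}
On the uncolored complex, $\varsigma_*\doteq1+\Phi_K\Psi_K$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:faithful} it suffices to prove this on the $K$-colored complex. We use induction on $n$. For $n=1$ we have $\varsigma=\tau$, and the claim is Theorem \ref{thm:B}.

Suppose that the claim holds on $C$, and let $Q\colon C\to C^+$ be a stabilization at $v$. By Proposition \ref{prop:inv} we have $\varsigma_*Q\doteq Q\varsigma_*$. By Lemma \ref{lem:QD}, the map $Q$ commutes with $\Phi_K$ and $\Psi_K$. So for some sign $s$ the endomorphism
\[
F=\varsigma_*-s(1+\Phi_K\Psi_K)
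\]
of $C^+$ satisfies $FQ\simeq0$. Since $F$ is a chain map before coloring, Lemma \ref{lem:D}(3) gives $FD_{v_+}Q\simeq0$ as well. But $(Q,D_{v_+}Q)$ is an isomorphism, so $F\simeq0$. Any two configurations of the same size are related by transport, which completes the induction.
\end{proof}

\subsection{Determining the sign}\label{subsec:sign}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The proof of Proposition \ref{prop:uptosign} uses finitely many attaching sets, each on the $\alpha$ side or on the $\beta$ side. Fix their orientations and Spin structures, and fix a top generator for each transition. Every relation $\doteq$ in the proof then has a definite sign, and we obtain $\varsigma_*\simeq s(1+\Phi_K\Psi_K)$ for a definite $s=\pm1$.

The identities \eqref{eq:mult}, Lemma \ref{lem:QD}, and the computation of the continuation map in Proposition \ref{prop:inv} have no sign ambiguity. Apart from the Koszul rule, signs enter only when we compare two generators of an infinite cyclic group. This happens in three ways:
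\begin{enumerate}
\item a chosen top generator is compared with a product of top generators, with a class $B\Theta$, or with the class of a continuation map;
\item the two classes in \eqref{eq:kappa} are compared;
\item a chosen top generator is compared with the class $\Theta_{\as}$ or $\Theta_{\bs}$ of (N2).
\end{enumerate}
Each comparison takes place in the Floer homology of two attaching sets on the \emph{same} side. Its outcome does not depend on the complex structure of $\Sigma$. Indeed, by \eqref{eq:mult} the classes $\Theta$, $B\Theta$ and $Q\Theta$ are products of oriented intersection points, each of which spans its own bidegree, and continuation maps fix such points.

Let $h$ be a diffeomorphism of $\Sigma$ which fixes the basepoints and is the identity on the flat annulus about $K$. Apply $h$ to all the attaching sets, Spin structures and top generators on the $\alpha$ side, and leave the $\beta$ side alone. This reglues the two handlebodies. We can run the proof for both gluings at once, since each auxiliary choice only had to be generic, sufficiently small or sufficiently wound. As $h$ commutes with the stabilizations and with the motions along $K$, all the comparisons above have the same outcome for the two gluings. None of them involves $\frs$. So the two gluings give the same sign $s$.

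By condition (2) in the definition of an adapted splitting, each handlebody is a boundary connected sum of two pieces. One is a solid torus with longitude $K$, and the other is a handlebody containing the arcs of $L\setminus K$. Choose $h$ so that the two solid tori glue to $S^3$, and so do the two remaining pieces. Then $K$ becomes a split unknotted component of a link in $S^3$.

For this link, (N1) lets us compute the action of $\varsigma$ on $\widehat{HFL}$ in any diagram. Take one in which the basepoints of $K$, and the curves around its arcs, lie in a disk which meets no other curves, with one of these basepoints in the region along the boundary of the disk. Rotating a ball containing $K$ shows that $\varsigma$ is represented by a Dehn twist along this boundary. The twist is supported in a region containing a basepoint. It fixes all the curves and acts trivially on the homology of the punctured surface. So it induces the identity.

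Thus $s(1+\Phi_K\Psi_K)=1$ on $\widehat{HFL}\otimes\mathbb Q$. This vector space is nonzero for a link in $S^3$, and $\Phi_K\Psi_K$ is nilpotent. Therefore $s=1$.
\end{proof}

\subsection{Consequences}\label{subsec:cors}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Lemma \ref{lem:D}(2) we have $(\Phi_K\Psi_K)^2\simeq0$, which gives the formula for $\varsigma_*^k$. If $\widehat{HFK}(K;\Z)$ is torsion free, then $\widehat{HFK}(K;\F_2)$ is its reduction mod 2. So $\Phi_K\Psi_K\ne0$ on $\widehat{HFK}(K;\Z)$, and hence $k\Phi_K\Psi_K\ne0$ for all $k\ne0$.

The figure-eight knot is alternating, so its knot Floer homology is torsion free. Over $\F_2$ its complex has a summand with $\d a=Ub+Vc$, $\d b=Ve$ and $\d c=Ue$, on which $\Phi_K\Psi_K(a)=e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Represent $\gamma$ by a knot $K$ through $w$, add a basepoint $z$, and take an adapted splitting. Choose a diagram in which $\as$ misses the $\alpha$-arc and $\bs$ misses the $\beta$-arc. Setting $V_z=1$ turns the knot complex into $CF^-(Y,w,\frs)$. It sends top generators to top generators, and hence sends $\varsigma_*$ to $\pm\gamma_*$.

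The map $A_\gamma$ weights each strip $\phi$ in the differential by the intersection number of $K$ with the $\as$-boundary of its domain. We fix the sign convention for this intersection number so that it equals $n_z(\phi)-n_w(\phi)$. Then $\Psi_z|_{V_z=1}=A_\gamma+U_w\Phi_w$. Since $\Phi_w^2\simeq0$, we get $\gamma_*\doteq1+\Phi_wA_\gamma$.

The regluing argument of Section \ref{subsec:sign} reduces the determination of the sign to the case $Y=S^3$. There $\gamma$ is null-homotopic, so $\gamma_*=1$ on $\widehat{HF}(S^3)=\Z$ by \cite[Theorem 1.1]{AM}. Hence the sign is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Parametrize $K$ by $\R/\Z$ so that a generator $f$ of the group acts on it by adding $1/q$. Extend the unit tangent field of $K$ to an invariant vector field supported near $K$, and let $\varsigma_t$ be its flow. Then $\varsigma_1$ represents the finger move. The diffeomorphism $\rho=\varsigma_{1/q}f^{-1}$ fixes $K$ pointwise, and $\rho^q=\varsigma_1$.

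By naturality $\rho$ acts on each bigraded summand of $\widehat{HFK}(K;\Z)$. In characteristic $p$, Theorem \ref{thm:A} gives
\[
(\rho_*-1)^q=\rho_*^q-1=\Phi_K\Psi_K.
\]
The right side has square zero, so $\rho_*-1$ is nilpotent. On a space of dimension at most $q$, the $q$-th power of a nilpotent map is zero.
\end{proof}

\end{document}
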